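# Type II singularities of the Ricci flow on spheres, by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu and Zhu proved that for every $n\ge2$ some rotationally symmetric Ricci flow on $S^{n+1}$ develops a Type II singularity. We give a short, self-contained proof. Beyond the basic existence theory of the flow, it uses only calculus and the weak maximum principle. The main step is one comparison with the error-function solution of the heat equation.

## 1. Introduction

A maximal Ricci flow $\partial_tg=-2\operatorname{Ric}$ on a closed manifold, defined on $[0,T)$ with $T<\infty$, is of *Type I* if $(T-t)|\mathrm{Rm}|$ is bounded, and of *Type II* otherwise.

**Theorem 1** (Gu–Zhu [GZ]). *For every $n\ge 2$ there are rotationally symmetric metrics on $S^{n+1}$ whose Ricci flows develop Type II singularities in finite time. They can be chosen with positive scalar curvature.*

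### Previous work

Hamilton [H2] proposed looking for such a flow at the threshold between dumbbells that become round and dumbbells that pinch. Altschuler, Angenent and Giga [AAG] carried out this scheme for mean curvature flow. The difficulty is to show that the threshold flow is not of Type I.

- Gu and Zhu [GZ] do this with Perelman's noncollapsing, reduced distance and canonical neighbourhood theory. They also use a classification of rotationally symmetric shrinking solitons, the Böhm–Wilking theorem, Sturm's zero-counting theorem and the estimates of Angenent and Knopf [AK].
- Angenent, Isenberg and Knopf [AIK] prove more: they construct solutions with blow-up rate $(T-t)^{-2+2/k}$ for every integer $k\ge3$. Their proof uses matched asymptotics, barriers and Ważewski's retraction method.
- The shortest earlier route known to me uses the theorem that Type I blow-ups at singular points are nonflat shrinking solitons [EMT], together with a classification of such solitons [K]. Di Giovanni [DG] argues along these lines on $\mathbb R^{n+1}$. Recently Guo and Lin [GL] identified the Type I tangent flows using a new entropy instead of the classification. They still rely on [EMT], compactness and heat kernel estimates.

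### What is new

The contribution of this paper is the proof. It uses no blow-up limits, solitons, entropy, noncollapsing, Hamilton–Ivey estimate, zero counting or sphere theorem. It does not determine the blow-up rate or profile.

These tools are replaced by Lemma 4, which concerns the Angenent–Knopf quantity $a$. This quantity vanishes at the poles, is at least $1$ at a neck, and is a subsolution of a one-dimensional heat equation with drift. Under a Type I bound, wherever $a$ is not small, the drift towards a pole is at most $B/\sqrt{T-t}$. This is too slow to defeat the boundary condition, so $a$ stays small near the poles up to time $T$. The mechanism is that of the classical boundary regularity criteria for the heat equation [Pe, EK].

We use only the following standard facts about the Ricci flow on a closed manifold.

**(S1)** [H1] Each smooth metric generates a unique maximal flow on an interval $[0,T)$. In particular, isometries are preserved. The minimum of the scalar curvature is nondecreasing. If $T<\infty$, the curvature is unbounded.

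**(S2)** (Continuous dependence; see [BGI].) Let $g_\mu$ be a smooth family of metrics, and suppose the flow of $g_{\mu_0}$ exists on $[0,t]$. Then so does the flow of $g_\mu$ for $\mu$ near $\mu_0$, and $g_\mu(t)\to g_{\mu_0}(t)$ in $C^2$ as $\mu\to\mu_0$.

All other citations are for credit only.

## 2. The equations

Fix $n\geq2$. Identify $\mathbb R\times S^n$ with $S^{n+1}$ minus its poles by $(x,\omega)\mapsto(\omega\operatorname{sech}x,\tanh x)$. A rotationally symmetric metric is a smooth $O(n+1)$-invariant metric on $S^{n+1}$. It has the form
$$g=\varphi(x)^2dx^2+\psi(x)^2g_{S^n}=ds^2+\psi^2g_{S^n},$$
where $s\in[0,\ell]$ is the distance from one pole. Either pole may be used in what follows.

Put $v=\psi_s$. Then $\psi=0$ at both poles, $v=1$ at $s=0$, and $v=-1$ at $s=\ell$. The curvature tensor is determined by the radial and tangential sectional curvatures $K$ and $L$. These and the scalar curvature are
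$$K=-\frac{v_s}{\psi},\qquad L=\frac{1-v^2}{\psi^2},\qquad R=2nK+n(n-1)L .$$
Following [AK], set
$$a=\psi^2(L-K)=\psi v_s+1-v^2 .$$
This function is continuous on the sphere and vanishes at the poles.

Time derivatives are taken at fixed $x$. The Ricci flow reads
$$\varphi_t=-nK\varphi,\qquad \psi_t=v_s-(n-1)\frac{1-v^2}{\psi}. \tag{1}$$
Define the operators
$$P=\partial_t-\partial_s^2-(n-4)\frac v\psi\,\partial_s,\qquad Q=\partial_t-\partial_s^2-(n-2)\frac v\psi\,\partial_s .$$
As in [AK], we have
$$(\psi^2)_t=2a-2n(1-v^2), \tag{2}$$
$$Q(\psi^2)=-2(n-1),\qquad Qv=(n-1)Lv, \tag{3}$$
$$Pa=-4(n-1)\frac{v^2}{\psi^2}\,a. \tag{4}$$

Here is the verification. The two formulas for $\psi^2$ restate the equation for $\psi$ in (1). The equation for $\varphi$ gives $\partial_t\partial_s=\partial_s\partial_t-n(v_s/\psi)\partial_s$. Using this and $a_s=\psi v_{ss}-vv_s$, we get
$$v_t=v_{ss}+(n-2)\frac{vv_s}{\psi}+(n-1)Lv=\frac{a_s}{\psi}+(n-1)\frac{va}{\psi^2}.$$
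The first equality completes (3). To obtain (4), substitute the last expression and $\psi_t-nv_s=-(n-1)a/\psi$ into
$$a_t=(\psi_t-nv_s)v_s+\psi\,(v_t)_s-2vv_t .$$

We use the maximum principle in its simplest form. Suppose $u(x,t)$ has a maximum at a point off the poles, relative to nearby points at earlier or equal times. Then $Pu\ge0$ and $Qu\ge0$ at that point.

**Definition.** A rotationally symmetric metric is *admissible* if $0\le a\le\frac32$. It has a *deep neck* if there are $x_-<x_0<x_+$ with $\psi(x_\pm)^2>2n\,\psi(x_0)^2$.

**Until Section 5, $g(t)$, $0\le t<T$, is a maximal flow with $g(0)$ admissible.**

**Lemma 2.** *The time $T$ is finite, $\max a(\cdot,t)$ is nonincreasing, and every $g(t)$ is admissible. Moreover,*
$$|v|\le1,\qquad \psi\le s,\qquad K\le L,\qquad 0\le L\le\psi^{-2}.$$

*Proof.* By (3), $Q(\psi^2+t)<0$. For $t'<T$, the maximum of $\psi^2+t$ over $0\le t\le t'$ is not attained at a pole, so it is attained at $t=0$. Hence $T\le\max\psi(\cdot,0)^2$.

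By (4), $Pa\le0$ where $a\ge0$, and $Pa\ge0$ where $a\le0$. Also $a=0$ at the poles. Apply the maximum principle to $\pm a-\varepsilon t$ and let $\varepsilon\downarrow0$. This shows that $a\ge0$ is preserved and that $\max a$ is nonincreasing.

If $\max|v|>1$ at some time, this maximum is attained off the poles. There $v_s=0$, so $a=1-v^2<0$, a contradiction. The remaining inequalities follow from $|v|\le1$ and $a\ge0$. ∎

The next lemma is a form of the neckpinch criterion of [AK].

**Lemma 3.** *If $g(t_0)$ has a deep neck, then $\max a(\cdot,t)\ge1$ for all $t\in[0,T)$.*

*Proof.* Fix $x_\pm$ as in the definition, and put
$$m(t)=\min_{[x_-,x_+]}\psi(\cdot,t)^2,\qquad G(t)=\min\{\psi(x_-,t)^2,\psi(x_+,t)^2\}-2n\,m(t).$$
Then $G$ is continuous and $G(t_0)>0$.

Whenever $G(t)>0$, the minimum $m(t)$ is attained at an interior point. There $v=0$ and $v_s\ge0$, so $a\ge1$. At the same point, (2) gives $(\psi^2)_t\le3-2n\le-1$. Thus $m(t+\varepsilon)\le m(t)-\varepsilon+o(\varepsilon)$ as $\varepsilon\downarrow0$. On the other hand, (2) gives $(\psi^2)_t\ge-2n$ everywhere.

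So the lower right Dini derivative of $G$ is nonnegative wherever $G>0$. Hence $G$ stays positive on $[t_0,T)$, and $\max a\ge1$ at those times. Earlier times are covered by the monotonicity of $\max a$. ∎

## 3. The key lemma

**Lemma 4.** *If the flow is of Type I, then $a\to0$ as $(s,t)\to(0,T)$. That is,*
$$\alpha:=\lim_{\rho\downarrow0}\ \sup\{a(x,t):\ s(x,t)\le\rho,\ \ T-\rho\le t<T\}=0 .$$

*Proof.* Suppose $\alpha>0$, and let $\Omega$ be the space-time set $\{a\ge\alpha/2\}$. It does not meet the poles. Write $\tau=T-t$, and choose $C$ with $|K|,|L|\le C/\tau$.

*Step 1: there is a constant $B>0$ such that*
$$Ps\ge-B/\sqrt\tau\quad\text{on }\Omega. \tag{5}$$

We begin with the usual distance distortion estimate (compare [H2, §17] and [P, Lemma 8.3]), which is elementary here. Put $h=v/\psi$ and $\chi=\min\{s/\sqrt\tau,1\}$. Since $-K=h_s+h^2$,
$$-K=(\chi^2h)_s+(\chi h-\chi_s)^2-\chi_s^2-(1-\chi^2)K .$$
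The last two terms vanish for $s>\sqrt\tau$, and $\chi^2h\to0$ as $s\to0$. Integrating, and using (1) and $|v|\le1$, we get
$$s_t=-n\int_0^sK\,ds\ \ge\ -\frac n\psi-\frac{n(1+C)}{\sqrt\tau}.$$
On $\Omega$ we have $\alpha/2\le\psi^2(L-K)\le2C\psi^2/\tau$, so $1/\psi\le2\sqrt{C/\alpha}\,/\sqrt\tau$. Since $Ps=s_t-(n-4)v/\psi$, this proves (5).

*Step 2: a barrier.* Fix any $\kappa>\alpha/2$. By the definition of $\alpha$, there is $\rho\in(0,T)$ such that $a\le\alpha/2+\kappa$ when $s\le\rho$ and $t\ge T-\rho$. Put $\lambda=3/(2\rho)$. Since $a\le3/2$,
$$a\le\frac\alpha2+\kappa+\lambda s\qquad\text{everywhere, for }t\ge T-\rho. \tag{6}$$
Take any $t_0\in[T-\rho,T)$ and put $r=\sqrt{T-t_0}$. For $t_0<t<T$ define
$$\xi=s+2B\,(r-\sqrt\tau),\qquad F=\frac\alpha2+\kappa\operatorname{erf}\!\Big(\frac{\xi}{2\sqrt{t-t_0}}\Big)+\lambda\xi,$$
where $\operatorname{erf}z=\frac2{\sqrt\pi}\int_0^ze^{-y^2}dy$.

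We have $\xi\ge s$ and $\xi_s=1$, and (5) gives $P\xi\ge0$ on $\Omega$. As a function of $(\xi,t)$, $F$ solves the heat equation and increases in $\xi$. Therefore
$$PF=F_\xi\,P\xi\ \ge\ 0\ \ge\ Pa\qquad\text{on }\Omega\cap\{t>t_0\}. \tag{7}$$
Off the poles, $F$ extends continuously to $t=t_0$, where it equals the right side of (6).

We claim that $a\le F$ for $t_0<t<T$. Off $\Omega$ this holds because $F\ge\alpha/2$. Let $\varepsilon>0$ and $t'<T$, and suppose that $u=a-F-\varepsilon(t-t_0)$ has a positive maximum on the compact set $\Omega\cap\{t_0\le t\le t'\}$. By (6), it occurs at a time $t>t_0$. At that point $a>F\ge\alpha/2$, so all nearby points lie in $\Omega$. Hence $Pu\ge0$ there, whereas (7) gives $Pu\le-\varepsilon$. So $u\le0$, and letting $\varepsilon\downarrow0$ proves the claim.

*Step 3: conclusion.* As $(s,t)\to(0,T)$, we have $\xi\to2Br$ and $\sqrt{t-t_0}\to r$. So $a\le F$ gives
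$$\alpha\le\frac\alpha2+\kappa\operatorname{erf}B+2\lambda Br .$$
Here $B$ does not depend on $\kappa$ or $r$, and $\lambda$ does not depend on $r$. Let $r\downarrow0$, and then $\kappa\downarrow\alpha/2$. We obtain $\alpha\le\alpha\operatorname{erf}B$, which is impossible because $\operatorname{erf}B<1$. ∎

## 4. The two outcomes of a Type I flow

**Proposition 5.** *If the flow is of Type I, then at some time $t<T$ either $\max a<1$ or $g(t)$ has a deep neck.*

*Proof.* Apply Lemma 4 at both poles. We get $\rho>0$ and $t_1\in[0,T)$ such that $a\le1/2$ within distance $\rho$ of either pole, for all $t\ge t_1$. If $\ell(t)\le2\rho$ at one of these times, then $\max a\le1/2$ at that time and we are done. So assume $\ell(t)>2\rho$ on $[t_1,T)$. Put
$$\delta=\rho/200,\qquad D=\{s\le\delta,\ t_1\le t<T\}.$$

*Step 1: $v>1/2$ on $D$, and hence $\psi\ge s/2$ on $D$.*

Fix $t\ge t_1$. For $0<s\le\rho$ we have $\psi v_s\le v^2-1/2$. Therefore
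$$v_s\le-\frac1{4\psi}\le-\frac1{4s}\qquad\text{wherever }|v|\le\tfrac12 .$$
In particular, on $(0,\rho]$, each of the inequalities $v\le1/2$ and $v\le-1/2$ persists as $s$ increases.

Suppose $v(\sigma)\le1/2$ for some $\sigma\in(0,\delta]$, and note that $3e^4\sigma<\rho$. Since $\int_\sigma^{e^4\sigma}\frac{ds}{4s}=1$, we get $v\le-1/2$ on $[e^4\sigma,\rho]$. Then
$$\psi(3e^4\sigma)\le\psi(e^4\sigma)-e^4\sigma\le0,$$
which contradicts $\psi>0$ on $(0,\ell)$.

*Step 2: $L$ is bounded on $D$.*

Put $W=v^{-2}-1=L\psi^2/v^2$. (Closely related quantities are used in [OW].) By (3),
$$QW=-2v^{-3}Qv-6v^{-4}v_s^2\le-\frac{2(n-1)}{\psi^2}\,W .$$
So, by (3) again, for any constant $\Lambda$ the function $Z=W-\Lambda\psi^2$ satisfies
$$QZ\le-\frac{2(n-1)}{\psi^2}\,Z. \tag{8}$$
Take $\Lambda=\max\{12/\delta^2,\ 4\sup L(\cdot,t_1)\}$. Then $Z=0$ at $s=0$. By Step 1, $Z\le0$ on the parts of $D$ where $s=\delta$ or $t=t_1$.

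A positive maximum of $Z$ on $D\cap\{t\le t'\}$, with $t'<T$, would therefore have $0<s<\delta$ and $t>t_1$. There $QZ\ge0$, contradicting (8). Hence $Z\le0$, and $L\le W/\psi^2\le\Lambda$ on $D$.

*Step 3: a deep neck forms.*

Steps 1 and 2 hold at both poles. By Lemma 2 and (S1), $L\geq0$ and
$$\min R(\cdot,0)-n(n-1)L\ \le\ 2nK\ \le\ 2nL .$$
So a bound on $L$ would bound the whole curvature tensor. By (S1), $L$ is therefore unbounded on $[t_1,T)$.

Choose a point and a time $t\ge t_1$ with $L>\max\{\Lambda,8n/\delta^2\}$. By Step 2, this point has $\delta<s<\ell-\delta$. It also satisfies
$$2n\psi^2\le 2n/L<\delta^2/4 .$$
By Step 1, $\psi^2\ge\delta^2/4$ at $s=\delta$ and at $s=\ell-\delta$. So $g(t)$ has a deep neck. ∎

## 5. Proof of Theorem 1

**A path of metrics.** Choose a smooth, compactly supported function $\beta:\mathbb R\to[0,\frac43]$ with $\beta=\frac43$ on $[-3n,3n]$. For $\mu\in[0,1]$ define
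$$\theta_\mu(x)=-x+\mu\int_0^x\beta,\qquad \psi_\mu(x)=\exp\int_0^x\tanh\theta_\mu,\qquad g_\mu=\psi_\mu^2\,(dx^2+g_{S^n}).$$
Then $\psi_0=\operatorname{sech}x$. So $g_0$ is the round metric, and $g_\mu=(\psi_\mu\cosh x)^2g_0$.

Near either pole, $\theta_\mu=b-x$ and $\psi_\mu=c\operatorname{sech}(x-b)$, with constants $b$ and $c>0$ depending smoothly on $\mu$. There $g_\mu$ has constant positive curvature, and
$$\psi_\mu\cosh x=\frac{c}{\cosh b-\sinh b\,\tanh x}$$
is a smooth positive function of the height $\tanh x$. Thus $g_\mu$ is a smooth family of rotationally symmetric metrics on $S^{n+1}$.

Since $ds=\psi\,dx$, we have $v=\tanh\theta_\mu$ and $\psi v_s=v_x=(\mu\beta-1)(1-v^2)$. Hence $L>0$, and
$$a=\mu\beta\,(1-v^2)\in[0,\tfrac43],\qquad R=n\,(n+1-2\mu\beta)\,L>0 .$$
So every $g_\mu$ is admissible and has positive scalar curvature.

For $\mu=0$ we have $a\equiv0$. For $\mu=1$ we have $\psi_1=\cosh^3(x/3)$ on $[-3n,3n]$. Thus
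$$\psi_1(\pm3n)^2=\cosh^6n>1+n^2\ge2n=2n\,\psi_1(0)^2,$$
and $g_1$ has a deep neck.

**The threshold.** Let $g_\mu(t)$ be the maximal flow of $g_\mu$, and set
$$\begin{aligned}
U&=\{\mu\in[0,1]:\ g_\mu(t)\text{ has }\max a<1\text{ for some }t\},\\
V&=\{\mu\in[0,1]:\ g_\mu(t)\text{ has a deep neck for some }t\}.
\end{aligned}$$
Both conditions on the metric are open in the $C^2$ topology, so $U$ and $V$ are open in $[0,1]$ by (S2). They are disjoint by Lemma 3. Also $0\in U$ and $1\in V$.

Since $[0,1]$ is connected, some $\mu$ lies in neither set. The flow of $g_\mu$ becomes singular in finite time by Lemma 2, and it is not of Type I by Proposition 5. It therefore develops a Type II singularity. ∎

The last argument applies unchanged to every smooth path of admissible metrics that joins a metric with $\max a<1$ to a metric with a deep neck.
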